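\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{example}{Example}[section]

\title{Uniqueness implies perfect simulation for locally continuous chains of infinite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a continuous kernel on a finite alphabet can be perfectly simulated if and only if it has a unique stationary chain. No continuity rate, non-nullness, monotonicity or aperiodicity is needed. The result extends to tight, locally continuous kernels with a good skeleton on a countable alphabet. The chain is sampled in two ways: by a coupling from the past whose updates append a random number of letters, and by a single algorithm, the same for all kernels, which only queries a one-step simulator. For an arbitrary kernel we find the output law of this algorithm, and we show that no algorithm which is correct for Markov chains stops with larger probability. The equivalence also holds for probabilistic cellular automata.
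\end{abstract}

\section{Introduction}

A chain of infinite order is specified by a kernel, which gives the law of the next letter as a function of the whole past. To simulate it perfectly is to produce, in finite time, a string that has exactly the stationary law. Perfect simulation is a standard way to prove that the stationary chain is unique. This paper is about the converse: \emph{if the stationary chain is unique, can it be perfectly simulated?}

Comets, Fern\'andez and Ferrari (2002) adapted the coupling from the past (CFTP) of Propp and Wilson (1996) to kernels whose continuity rate $r_k$ satisfies $\sum_n\prod_{k\le n}(1-r_k)=\infty$. Gallo (2011) treated context trees. Gallo and Garcia (2013) unified the two settings by localizing continuity outside a \emph{skeleton} of bad pasts. Further algorithms are due to De Santis and Piccioni (2012, 2013), Garivier (2015), and De Santis, Laxa and L\"ocherbach (2025). These works give sufficient conditions, involving a rate or a special form of the kernel. Uniqueness is known well beyond such rates (Johansson and \"Oberg, 2003; Fern\'andez and Maillard, 2005; Berger, Conache, Johansson and \"Oberg, 2023). The result closest to ours is that of Gallo and Takahashi (2014), who proved that uniqueness and CFTP are equivalent for continuous \emph{attractive} kernels.

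Without attractiveness their equivalence fails. Berger et al.\ (2023) constructed a positive continuous kernel whose unique stationary chain is not weakly mixing, whereas the usual CFTP always produces a factor of an i.i.d.\ sequence. We show that the equivalence is restored once the updates are no longer required to append one letter at a time.

Our first main result, Theorem \ref{thm:equiv}, covers all continuous kernels on a finite alphabet and the tight locally continuous kernels with a good skeleton. It states that uniqueness is equivalent to the existence of a CFTP by i.i.d.\ maps, each of which runs the chain for a random number of steps. This is an infinite-memory counterpart of the theorem of Foss and Tweedie (1998), which equates CFTP with uniform ergodicity for Markov chains. Uniqueness is also equivalent to the termination of one universal algorithm. That algorithm is given no transition probability, continuity rate, skeleton or mixing bound. It only asks a one-step simulator what it would do after a given finite string. For finite Markov chains, algorithms that need no numerical knowledge go back to Asmussen, Glynn and Thorisson (1992), Lov\'asz and Winkler (1995), and Propp and Wilson (1998).

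Our second main result, Theorem \ref{thm:univ}, makes no assumption on the kernel. It identifies the output law of the universal algorithm and shows that it cannot be improved. This gives a necessary and sufficient condition for perfect simulation from a simulator, whatever the discontinuities.

When the transition probabilities are known numerically, the bare existence of an exact sampler is close to folklore: a unique invariant measure can be computed (Galatolo, Hoyrup and Rojas, 2011), and a law can be sampled from convergent bounds (Devroye, 1986). That argument gives neither a coupling nor an algorithm for an unknown kernel. Our proofs borrow three other ideas. Dynamic programming on random samples has a one-sided bias, as in Broadie and Glasserman (1997). Lemma \ref{lem:merge} is a Bernoulli factory in the spirit of Keane and O'Brien (1994) and Nacu and Peres (2005). The mixture of scales in Section \ref{sec:cftp} is modelled on the construction of Liouville random walks by Rosenblatt (1981) and Kaimanovich and Vershik (1983).

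Section \ref{sec:not} fixes the notation, and Section \ref{sec:rules} describes simulators and what an algorithm may ask them. The main results are stated in Section \ref{sec:main}. Section \ref{sec:app} gives examples and bounds on the cost. Sections \ref{sec:proof} and \ref{sec:cftp} contain the proofs, Section \ref{sec:ext} an extension to other dynamics, and Section \ref{sec:concl} some remarks on the limits of the results.

\section{Notation and basic definitions}\label{sec:not}

The alphabet $A$ is $\{1,\dots,|A|\}$ with $|A|\ge2$, or $\{1,2,\dots\}$. We put $\bar A=A$ in the first case. In the second, $\bar A=A\cup\{\infty\}$ is the one-point compactification. We write $A^\star$ for the finite strings, including the empty string $\emptyset$, and $A^{-\N}$ for the pasts $x=\dots x_{-2}x_{-1}$. Time runs from left to right, so $xw$ is the past $x$ followed by $w$. A stationary law $\nu$ is identified with the law of its past, and $\nu(u)$ is the probability that this past ends with $u$. We set $[n]=\{1,\dots,n\}$, and $|f|=\sum_uf(u)$ for a nonnegative function $f$ on strings of a fixed length.

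A \emph{kernel} is a Borel family of probabilities $P(\cdot|x)$ on $A$. A stationary law $\nu$ on $A^\Z$ is \emph{compatible} with $P$ if $\nu(X_0=a\mid X_{-\infty}^{-1})=P(a|X_{-\infty}^{-1})$ a.s.\ for all $a$. We denote by $P^j(x,\cdot)$ the law of the past obtained by running the chain for $j$ steps from $x$. Let
\[
p(a|w)=\inf_zP(a|zw),\qquad \alpha(a)=p(a|\emptyset),\qquad
\omega_k(x)=\sum_ap(a|x_{-k}^{-1}),
\]
and $r_k=1-\inf_x\omega_k(x)$. A past $x$ is a \emph{continuity point} if $\omega_k(x)\to1$. The kernel is \emph{continuous} if every past is a continuity point. It is \emph{tight} if $\sup_x\sum_{a>n}P(a|x)\to0$, which always holds when $A$ is finite.

\begin{defi}
$P$ is \emph{almost continuous} if its discontinuity points form a null set for every stationary law $\nu$ on $A^\Z$ such that $\nu(X_0=a\mid X_{-\infty}^{-1})\ge\alpha(a)$ a.s.\ for all $a$.
\end{defi}

\begin{obs}\label{obs:ac}
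Continuous kernels are almost continuous. So are the following.
\begin{enumerate}
\item \emph{Locally continuous kernels with a good skeleton}, in the sense of Gallo and Garcia (2013). Let the $Y_i$ be i.i.d., equal to $a$ with probability $\alpha(a)$ and to $\star$ otherwise. Their assumption implies that, almost surely, every way of filling in the stars of $Y_{-\infty}^{-1}$ gives a continuity point (their Observations 3.1 and 3.2). Let $X$ have a law $\nu$ as in the definition. Given $X$, keep each $X_i$ independently with probability $\alpha(X_i)/\nu(X_i|X_{-\infty}^{i-1})$, and replace it by $\star$ otherwise. The result has the law of $Y$, so the past of $X$ is a.s.\ a continuity point.
\item \emph{Kernels with countably many discontinuities and with $\alpha(a)>0$ for two letters.} In this case the laws $\nu$ of the definition have no atoms.
\end{enumerate}
\end{obs}

An \emph{update function} for $P$ is a Borel map $G$ such that $G(x,U)$ has law $P(\cdot|x)$ for every $x$, where $U$ is uniform on $[0,1[$.

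\begin{defi}
A \emph{CFTP with random steps} for $P$ is an i.i.d.\ sequence of random maps $\Phi_1,\Phi_2,\dots$ of $A^{-\N}$ such that, for some probability $\kappa$ on $\{1,2,\dots\}$ and every $x$, the law of $\Phi_1(x)$ is $\sum_j\kappa_jP^j(x,\cdot)$. It is \emph{feasible} if, for every $m$, there is almost surely an $n$ such that the last $m$ letters of $\Phi_1\circ\dots\circ\Phi_n(x)$ do not depend on $x$.
\end{defi}

Random maps are jointly Borel, and probability spaces are complete. The usual CFTP is the case $\kappa_1=1$. Each $\Phi_i$ preserves every compatible law. Hence the output of a feasible CFTP with random steps has the law of any compatible chain, and there is at most one such law.

\section{Update rules and admissible laws}\label{sec:rules}

A program cannot read an infinite past. Once its random seed is drawn, it reads a finite string and returns either the next letter or a set of letters that remain possible.

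\begin{defi}
A \emph{rule} is a random family $F=(F(w))_{w\in A^\star}$ of nonempty closed subsets of $\bar A$ such that $F(vw)\subset F(w)$ for all $v,w$.
\begin{itemize}
\item $F$ is a rule \emph{for $P$} if it is a function of $U$ and, for some update function $G$, we have $G(x,U)\in F(w)$ whenever $x$ ends with $w$.
\item $F$ \emph{decides} at $x$ if, almost surely, $F(w)$ is a single letter of $A$ for some suffix $w$ of $x$.
\item $F$ has \emph{finite order} if, for some $k$, $F(w)$ is a single letter of $A$ whenever $|w|\ge k$. It then defines a Markov kernel of order $k$.
\end{itemize}
\end{defi}

The basic example is the \emph{Kalikow rule} (Kalikow, 1990; Comets et al., 2002). Given $x$, lay out in $[0,1[$ intervals labelled by the letters $a$: first with lengths $\alpha(a)$, then with lengths $p(a|x_{-k}^{-1})-p(a|x_{-k+1}^{-1})$ for $k=1,2,\dots$, and last with what remains of $P(a|x)$. Let $G(x,U)$ be the label of the interval containing $U$. Put $F(w)=\{a\}$ if $U$ lies in an interval labelled $a$ that is laid out using only $w$, and $F(w)=\bar A$ if there is no such interval. Then $\P(F(w)=\{a\})=p(a|w)$, and $F$ decides exactly at the continuity points.

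\begin{defi}
A stationary law $\nu$ on $\bar A^\Z$ is \emph{admissible} for $F$ if there are a random past $X$, a copy of $F$ independent of $X$, and a random letter $a$, such that $X$ and $Xa$ both have law $\nu$ and $a\in F(w)$ for every suffix $w\in A^\star$ of $X$. For $u\in A^\star$ we put
\[
\ell(u)=\inf\{\nu(u):\nu\text{ admissible}\}.
\]
\end{defi}

Admissible laws always exist, by Lemma \ref{lem:value} below. If $F$ is a rule for $P$, every compatible law is admissible: take $a=G(X,U)$.

\begin{obs}
For the Kalikow rule on a finite alphabet, a stationary law $\nu$ is admissible if and only if
\begin{equation}\label{eq:lin}
\nu(wa)\ge p(a|w)\,\nu(w)\qquad\text{for all }w\in A^\star,\ a\in A.
\end{equation}
Necessity is clear. Conversely, \eqref{eq:lin} and martingale convergence give $\nu(a|x)\ge\lim_kp(a|x_{-k}^{-1})$ for $\nu$-a.e.\ $x$. When the rule returns no letter, draw one from the normalized difference.
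\end{obs}

A rule for $P$ is \emph{faithful} if every admissible law $\nu$ is carried by $A^\Z$ and $F$ decides at $\nu$-a.e.\ past. In that case $a=G(X,U)$ a.s., so \emph{the admissible laws are exactly the compatible ones}. On a finite alphabet, any rule for $P$ that decides at every past is faithful.

\begin{lemma}\label{lem:faithful}
Every tight, almost continuous kernel has a faithful rule. If $A$ is finite, the Kalikow rule is one.
\end{lemma}

\begin{proof}
It is enough to find a rule for $P$ such that $F(\emptyset)\subset A$, such that $\P(F(\emptyset)=\{a\})\ge\alpha(a)$ for all $a$, and which decides at the continuity points. Indeed, admissible laws are then among those in the definition of almost continuity. If $A$ is finite, the Kalikow rule has these three properties.

In general, with probability $\alpha(a)$ put $G\equiv a$ and $F\equiv\{a\}$. With the remaining probability $1-|\alpha|$, if it is positive, draw $V$ uniformly in $[0,1[$. Put $H_a(x)=\sum_{b\le a}(P(b|x)-\alpha(b))/(1-|\alpha|)$, let $G$ be the letter $a$ such that $H_{a-1}(x)\le V<H_a(x)$, and let
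\[
F(w)=\{a\in A:\ \inf_zH_{a-1}(zw)\le V<\sup_zH_a(zw)\}.
\]
Tightness gives $\inf_xH_n(x)\to1$, so these sets are finite. At a continuity point $x$ every $H_a$ is continuous. Hence $F(x_{-k}^{-1})$ is a singleton for large $k$, unless $V$ is one of the countably many numbers $H_a(x)$.
\end{proof}

We now define the algorithms. Fix the length $m$ of the string to be sampled. Let $\pi_n(a)=\min(a,n+1)$ and $W_n=(A\cap[n])^m$. Let $F_1,F_2,\dots$ be independent copies of $F$. A \emph{question of size $n$} asks for the finite set $\pi_n(F_i(w))$, where $i\le n$, $|w|\le n$ and the letters of $w$ are at most $n$. On a finite alphabet, $\pi_n$ and the bound on the letters play no role once $n\ge|A|$.

\begin{defi}
Let $\mathcal G_n$ be generated by the answers to the questions of size $n$ and by auxiliary randomness. A \emph{sampler} is a stopping time $T\ge m$ of $(\mathcal G_n)$, called its \emph{cost}, together with a $\mathcal G_T$-measurable output $Z\in W_T$ defined on $\{T<\infty\}$. Both are fixed functions of the answers and of the auxiliary randomness; they do not depend on the law of $F$.

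A sampler is \emph{valid} if $\P(T<\infty,Z=u)\le\mu(u)$ for all $u$ whenever $F$ has finite order and its Markov kernel has a unique compatible law $\mu$.
\end{defi}

Like a coalescence time, the cost measures the number of random seeds used and the depth to which the past is read. Validity is a weak requirement: it only concerns Markov chains with one stationary law, and it does not ask for termination.

Finally we describe what a rule looks like at size $n\ge m$. Let $A_n=\pi_n(\bar A)\subset A$ and $S_n=A_n^{\,n}$. For a past or a string $x$, let $x^\circ$ be its longest suffix with length at most $n$ and letters at most $n$. If $x$ has length at least $n$, let $\langle x\rangle\in S_n$ be the image of its last $n$ letters under $\pi_n$. The possible successors of $s\in S_n$ form the random set
\[
\Gamma(s)=\{\langle sa\rangle:\ a\in F(s^\circ)\}.
\]
A law $\rho$ on $S_n$ is \emph{$n$-admissible} if there are $s,s'$, both of law $\rho$, and a copy of $F$ independent of $s$, such that $s'\in\Gamma(s)$. For $u\in W_n$, let $\ell_n(u)$ be the minimum of $\rho(u)$ over these laws, and put $\ell_n(u)=0$ for other $u$. Since $\Gamma$ takes finitely many values, this is a finite linear program. The map $\langle\cdot\rangle$ sends admissible and $(n+1)$-admissible laws to $n$-admissible ones. Therefore
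\begin{equation}\label{eq:mono}
\ell_n\le\ell_{n+1}\le\ell .
\end{equation}

\section{Main results and direct consequences}\label{sec:main}

For each $m$, Section \ref{sec:proof} constructs an explicit valid sampler $\mathcal S_m$, which we call the \emph{universal sampler}.

\begin{theo}\label{thm:equiv}
Let $P$ be a kernel with a faithful rule $F$, for instance a tight, almost continuous kernel. Then $P$ has a compatible law, and the following are equivalent.
\begin{enumerate}
\item[(a)] The compatible law is unique.
\item[(b)] For every $m$, the universal sampler $\mathcal S_m$ stops almost surely on $F$.
\item[(c)] For every $m$, some valid sampler stops almost surely on $F$.
\item[(d)] $P$ has a feasible CFTP with random steps.
\end{enumerate}
When they hold, these algorithms sample exactly from the compatible law.
\end{theo}

The second theorem holds for every rule, and so for every kernel.

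\begin{theo}\label{thm:univ}
Let $F$ be any rule and let $u\in A^m$. Then $\ell_n(u)\uparrow\ell(u)$, and:
\begin{enumerate}
\item[(i)] the universal sampler satisfies $\P(T<\infty,\,Z=u)=\ell(u)$;
\item[(ii)] every valid sampler satisfies $\P(T\le n,\,Z=u)\le\ell_n(u)$ for all $n\ge m$.
\end{enumerate}
\end{theo}

We have $\sum_{u\in A^m}\ell(u)=1$ exactly when all admissible laws have the same $m$-marginal and this marginal is carried by $A^m$. This gives the following criterion.

\begin{coro}[Arbitrary kernels]\label{cor:crit}
Some valid sampler stops almost surely on $F$ if and only if all admissible laws have the same $m$-marginal, carried by $A^m$. In that case $\mathcal S_m$ samples from it. For the Kalikow rule on a finite alphabet, this holds for all $m$ if and only if \eqref{eq:lin} has exactly one stationary solution.
\end{coro}

If the law of $F$ is known, the bound in (ii) is attained for all $n$ at once.

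\begin{coro}[Optimal tail]\label{cor:tail}
Suppose that $\sum_{u\in A^m}\ell(u)=1$ and that the law of $F$ is known. There is an exact sampling procedure whose $n$th step uses only the law of the answers of size $n$, and whose number of steps $T^*$ satisfies $\P(T^*>n)=1-|\ell_n|$ for $n\ge m$. It is stochastically smaller than the cost of every valid sampler.
\end{coro}

\begin{proof}
Put $\ell_{m-1}=0$. At step $n$, lay out in $[0,1[$ new intervals of lengths $\ell_n(u)-\ell_{n-1}(u)$, labelled by $u$. Stop when a fixed uniform point is covered. The comparison is Theorem \ref{thm:univ}(ii).
\end{proof}

On a finite alphabet, the algorithms of Comets et al.\ (2002) and Gallo and Garcia (2013), which decide each letter from those already built, are valid samplers. So $T^*$ inherits their summable and exponential tail bounds, and no skeleton has to be chosen.

\section{Applications}\label{sec:app}

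\subsection{Examples}

\begin{example}[Continuous kernels]
Every uniqueness theorem for continuous kernels on a finite alphabet becomes a perfect simulation theorem. This applies to positive kernels with $\sum r_k^2<\infty$ (Johansson and \"Oberg, 2003), to those with $\limsup\sqrt k\,\mathrm{var}_k\log P<2$ (Berger et al., 2023), and to the one-sided Dobrushin condition (Fern\'andez and Maillard, 2005). It also applies to the non-mixing chain of Berger et al.\ (2023), which no usual CFTP can sample.
\end{example}

\begin{example}[A discontinuous kernel]
Gallo and Garcia (2013, Example 5.4) switch between two binary autoregressions $\psi(\theta_0+\sum_k\theta_kx_{-k})$ according to the parity of the distance to the last $+1$. Here $\psi$ is $C^1$ with values in $]0,1[$, and we give the constant past $-1$ any value in $]0,1[$. Let the coefficients of both models have arbitrary signs and size of order $k^{-b}$, with $b>3/2$. Their sufficient condition fails for $b<2$.

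The kernel is bounded below and has at most one discontinuity, so it is almost continuous. Append to two pasts the same $k$ letters, one of which is $+1$. The transition probabilities then differ by $O(k^{1-b})$, which is square summable, and the first $+1$ comes after a time with finite mean. So the laws of the futures from any two pasts have finite relative entropy, and are equivalent. Under a stationary law, the limiting frequency of a string in the future is a.s.\ determined by the past. It is therefore the same constant under all compatible laws. Uniqueness follows, as in Johansson and \"Oberg (2003), and Theorem \ref{thm:equiv} applies.
\end{example}

\begin{example}[Almost continuity cannot be dropped]
On $A=\{1,2\}$, let $P(1|x)=(k+2)^{-1/2}$ if $x$ ends with a $1$ followed by $k$ letters $2$, and let $P(1|\dots222)=1/2$. The only compatible law is a renewal chain. For any rule for $P$ and any string $w$ of $2$'s, we have $\P(2\notin F(w))\le p(1|w)=0$. So the constant sequence $2$ is also admissible, and no valid sampler stops almost surely.
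\end{example}

\subsection{Speed}

In this subsection $A$ is finite, $F$ is the Kalikow rule and $m$ is fixed. The first result gives the summable and exponential regimes without non-nullness or aperiodicity.

\begin{prop}
If $\sum r_k<\infty$ and the compatible law $\mu$ is unique, then $\P(T^*>n)=O(r_n)$.
\end{prop}

\begin{proof}
Fix $u\in A^m$. Let $c$ be the indicator that a past ends with $u$, and let $h_t=\sum_{j=0}^{t-1}P^jc$. We first bound the oscillation of $h_t$.

Choose $k\ge m$ with $\sum_{j\ge k}r_j\le1/2$. For a Feller chain on a compact space with a unique invariant law, the Ces\`aro averages of $P^jf$ converge uniformly to $\mu(f)$ for every continuous $f$ (Breiman, 1960). So there is $t_0$ with the following property. Two chains, each run from its own past for a uniform number of steps in $[t_0]$, can be coupled to end with the same $k$ letters with probability at least $1/2$. If they do, couple them maximally, letter by letter, until they disagree. With probability at least $1/2$ they never do. After any failure, start again.

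The mean number of attempts is at most $4$. The two sequences of values of $c$ coincide after deleting from each its first term and at most $t_0+1$ terms per attempt. Hence the oscillation of $h_t$ is bounded by a constant $C$ independent of $t$.

For $n\ge\max(m,|A|)$, an $n$-admissible law is the marginal of a stationary Markov chain $\nu$ of order $n$ whose transition probabilities dominate $p(\cdot|x_{-n}^{-1})$. They are thus within $r_n$ of $P$ in total variation. Therefore $|\nu(c-P^tc)|=|\nu(h_t-Ph_t)|\le Cr_n$. Averaging over $t$ gives $|\nu(u)-\mu(u)|\le Cr_n$, and so $1-|\ell_n|\le C|A|^mr_n$.
\end{proof}

The second result reaches non-summable rates. Its proof uses the lemmas of Section \ref{sec:proof}.

\begin{prop}\label{prop:poly}
Suppose that $P\ge\epsilon>0$ and $r_k\le Ck^{-\beta}$ with $\beta>1/2$.
\begin{enumerate}
\item[(i)] The universal sampler satisfies $\P(T>t)=O(t^{-\gamma})$ for some $\gamma>0$.
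\item[(ii)] If $\epsilon,C,\beta$ are known, there is an exact sampler for these kernels whose total number of questions and arithmetic operations has such a tail.
\end{enumerate}
\end{prop}

\begin{proof}
Let two pasts share their last $s$ letters. By the chain rule and the $\chi^2$ bound, the laws of their futures have relative entropy at most $R_s=2\epsilon^{-1}\sum_{k\ge s}r_k^2$. Their total variation distance is at most $\sqrt{R_s}$ by Pinsker's inequality, and at most $1-\frac12e^{-R_0}$ by the Bretagnolle--Huber inequality. Couple two chains maximally on successive blocks of length $s$ until a whole block agrees, and then couple the futures maximally. The chains agree after time $s^2$ except with probability $(1-\frac12e^{-R_0})^s+\sqrt{R_s}$. So the compatible law $\mu$ is unique, and
\[
\sup_{x}\max_{u\in A^m}|P^t(x,u)-\mu(u)|\le\eta_t:=C_1t^{-\gamma_1},
\]
where $C_1$ and $\gamma_1>0$ are computable from $\epsilon,C,\beta,m$.

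(i) Let $n\ge|A|$, and take the path $(x_j)$ in the proof of Lemma \ref{lem:value}. For $j\ge t$, run the chain for $t$ steps from $x_{j-t}$ with the same seeds. The result is $x_j$ except with probability $tr_n$. Hence $v_n(u)\ge\mu(u)-\eta_t-tr_n-t/n$. Take $t=\lfloor n^{1/4}\rfloor$, and use \eqref{eq:cost} together with $n_{k+1}=n_k^2$.

(ii) Define a trial of order $n\ge|A|$ as follows; smaller orders always fail. Run $n$ steps from the past $\dots111$, each time showing the rule the last $n^2$ letters. Fail if an answer is not a singleton. Otherwise return the last $m$ letters with probability $(1-\delta_n)_+$, where $\delta_n=\eta_n\epsilon^{-m}$. Since $\mu(u)\ge\epsilon^m$, the trial returns $u$ with probability at most $(1-\delta_n)_+(1+\delta_n)\mu(u)\le\mu(u)$. It fails with probability at most $\delta_n+Cn^{1-2\beta}$. Now apply Lemma \ref{lem:merge} with $\ell=\mu$.
\end{proof}

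\section{Proof of Theorem \ref{thm:univ}}\label{sec:proof}

We approximate $\ell(u)$ from below by a finite control problem. Solving this problem on random samples gives a trial that returns $u$ with probability at most $\ell(u)$. We then merge trials of increasing order into one algorithm. The last subsection proves (ii).

\subsection{A control problem}

Fix $n\ge m$ and $u\in W_n$, and let $c(s)$ indicate that $s\in S_n$ ends with $u$. A controller sees each copy of the rule when it is drawn, and tries to avoid $u$. Put $V_0=0$ and
\[
V_k(s)=\E\min_{s'\in\Gamma(s)}(c+V_{k-1})(s'),\qquad
v_n(u)=\frac1n\min_sV_n(s).
\]
Put $v_n(u)=0$ for $u\notin W_n$.

\begin{lemma}\label{lem:value}
Admissible laws exist, $v_n\le\ell_n$, and $v_n(u)\to\ell(u)$ for every $u\in A^m$.
\end{lemma}

\begin{proof}
If $\rho$ is $n$-admissible, its defining coupling gives $\rho(V_k)\le\rho(c)+\rho(V_{k-1})$. Hence $\min V_n\le\rho(V_n)\le n\rho(u)$, and $v_n\le\ell_n$. By \eqref{eq:mono}, it remains to find an admissible $\nu$ with $\nu(u)=\liminf v_n(u)$.

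Let $s_0$ minimize $V_n$. For $j\in[n]$, use the copy $F_j$ to choose $s_j\in\Gamma_j(s_{j-1})$ minimizing $c+V_{n-j}$. Then $\E\sum_{j=1}^nc(s_j)=nv_n(u)$. Let $a_j$ be the last letter of $s_j$, and put $x_0=\dots111s_0$ and $x_j=x_{j-1}a_j$. Take $J$ uniform in $[n]$, independently of the rest. The triple $(x_{J-1},F_J,a_J)$ has four properties.
\begin{enumerate}
\item $F_J$ has the law of $F$ and is independent of $x_{J-1}$.
\item The laws of $x_{J-1}$ and $x_{J-1}a_J$ are within $1/n$ in total variation.
\item The past $x_{J-1}a_J$ ends with $u$ with probability $v_n(u)$.
\item Let $n$ exceed $r$, $|w|$ and the letters of $w$. If $x_{J-1}$ ends with $w$, then $\pi_r(a_J)\in\pi_r(F_J(w))$. Indeed, $w$ is then a suffix of $x_{J-1}^\circ$.
\end{enumerate}
Give the set of realizations of rules the topology generated by the finite-valued maps $F\mapsto\pi_r(F(w))$. It is compact and metrizable, as are $\bar A^{-\N}$ and $\bar A$. Take a subsequence along which $v_n(u)$ tends to its lower limit and the triples converge in law to some $(X,F,a)$.

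By 1, $F$ has the right law and is independent of $X$. By 2, $X$ and $Xa$ have the same law, which thus defines a stationary law $\nu$. Cylinders with letters in $A$ are open and closed. So 3 gives $\nu(u)=\liminf v_n(u)$, and 4 passes to the limit for all $w$ and $r$. Since $F(w)$ is closed, $a\in F(w)$ for every suffix $w\in A^\star$ of $X$. Thus $\nu$ is admissible.
\end{proof}

Together with \eqref{eq:mono}, this proves that $\ell_n\uparrow\ell$.

\subsection{Trials}

A \emph{trial of order $n$} is a procedure that returns a string of $W_n$ or fails. We write $q_n(u)$ for the probability that it returns $u$.

Let $N=n^{2m+6}$, and take independent copies $\Gamma_{k,i}$ of $\Gamma$ for $k\in[n]$ and $i\in[N]$. The same array is used for all $u\in W_n$. Put $\hat V_0=0$ and
\begin{equation}\label{eq:emp}
\hat V_k(s)=\frac1N\sum_{i=1}^N\min_{s'\in\Gamma_{k,i}(s)}(c+\hat V_{k-1})(s'),\qquad
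\hat v_n(u)=\frac1n\min_s\hat V_n(s).
\end{equation}
A sum of minima is at most the minimum of the sum, and the indicators $c$ sum over $u$ to at most $1$. By induction, the functions $\hat V_k$ sum over $u$ to at most $k$. Hence $|\hat v_n|\le1$. Our trial draws the array and then returns $u$ with probability $\hat v_n(u)$. It uses $n^{2m+7}$ copies of $F$, and $q_n=\E\hat v_n$.

\begin{lemma}\label{lem:trial}
We have $q_n\le v_n$ and $|q_n|\ge|v_n|-1/n$.
\end{lemma}

\begin{proof}
Row $k$ of the array is independent of $\hat V_{k-1}$. Conditioning on this row,
\[
\E\hat V_k(s)\le\E\min_{s'\in\Gamma(s)}(c+\E\hat V_{k-1})(s').
\]
By induction $\E\hat V_k\le V_k$. Hence $\E\min\hat V_n\le\min V_n$, which is the first claim.

Next, $\|\hat V_k-V_k\|_\infty\le\|\hat V_{k-1}-V_{k-1}\|_\infty+e_k$, where
\[
e_k=\max_s\Big|\frac1N\sum_i\min_{s'\in\Gamma_{k,i}(s)}(c+V_{k-1})(s')-V_k(s)\Big|.
\]
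For each $s$ the summands are i.i.d., lie in $[0,n]$ and have mean $V_k(s)$. Also $\log(2|S_n|)\le2n^2$. By Hoeffding's lemma and the usual bound on the maximum of sub-Gaussian variables,
\[
\E e_k\le n\sqrt{\frac{\log(2|S_n|)}{2N}}\le n^{-m-1}.
\]
So $\E|\hat v_n(u)-v_n(u)|\le n^{-m-1}$. Sum over the at most $n^m$ strings of $W_n$.
\end{proof}

\subsection{Merging the trials}

Running trials until one succeeds would bias the output. Instead, after a failure we estimate the mass that each string has already received, and give it nearly all that it still lacks. The estimation error for $u$ is proportional to $\ell(u)$, so a multiplicative margin absorbs it.

\begin{lemma}\label{lem:merge}
Let $n_k=(m+1)^{2^k}$. Suppose that independent trials of each order $n_k$, $k\ge1$, are available, and that $q_{n_k}\le\ell$ for some function $\ell$. There is a procedure in stages, which sees only the outcomes of trials, with the following properties. Its first $k$ stages use at most $n_k^{2m+6}$ trials, of order at most $n_k$. The probability $\lambda_k(u)$ that they return $u$ satisfies
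\[
\lambda_k\le(1-1/n_k)\,\ell,\qquad |\lambda_k|\ge|q_{n_k}|-5/n_k .
\]
\end{lemma}

\begin{proof}
Let $\mathcal R_k$ be the procedure made of the first $k$ stages. Thus $\mathcal R_0$ always fails, and $\lambda_0=0$. For $k\ge1$ write
\[
n=n_k,\qquad \varepsilon=1/n,\qquad h=n^{-m-1},\qquad K=n^{m+2},
\]
and $q=q_n$, $\lambda=\lambda_{k-1}$, $f=1-|\lambda|$.

Stage $k$ is run only if the earlier stages have failed. It makes three fresh, independent batches of $K$ runs:
\begin{itemize}
\item trials of order $n$, whose empirical output frequencies are $\hat q$;
\item runs of $\mathcal R_{k-1}$, whose empirical output frequencies are $\hat\lambda$;
\item further runs of $\mathcal R_{k-1}$, of which $B$ fail.
\end{itemize}
Put $\hat f=(B+1)/(K+1)$ and
\[
\Delta(u)=(1-2\varepsilon)\hat q(u)-\hat\lambda(u),\qquad D(u)=(\Delta(u)-h)_+ .
\]
The stage returns $u\in W_n$ with probability $D(u)/\max(\hat f,|D|)$, and otherwise fails.

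\medskip
\noindent\textbf{Step 1: the upper bound.} The variable $B$ is binomial with parameters $K$ and $f$, so $f\,\E[1/\hat f]=1-(1-f)^{K+1}\le1$. Since $\hat f$ is independent of $D$,
\[
\lambda_k(u)\le\lambda(u)+f\,\E[1/\hat f]\;\E D(u)\le\lambda(u)+\E D(u).
\]
The inequality $(t-h)_+\le t^2/(4h)$ gives
\[
D(u)\le(\E\Delta(u))_++\frac{(\Delta(u)-\E\Delta(u))^2}{4h}.
\]
Moreover $\mathrm{Var}\,\Delta(u)\le(q(u)+\lambda(u))/K\le2\ell(u)/K$, and $Kh=n$. Hence
\[
\lambda_k(u)\le\max\{\lambda(u),(1-2\varepsilon)q(u)\}+\tfrac12\varepsilon\,\ell(u).
\]
As $n\ge4$, we have $1/n_{k-1}=\sqrt\varepsilon\ge2\varepsilon$. By induction the maximum is at most $(1-2\varepsilon)\ell(u)$. Therefore $\lambda_k\le(1-\varepsilon)\ell$.

\medskip
\noindent\textbf{Step 2: the lower bound.} We have
\[
1-|\lambda_k|=f\,\E\big(1-|D|/\hat f\big)_+\le\E(\hat f-|D|)_++\E|\hat f-f|.
\]
Summing over $W_n$ gives $|D|\ge|\hat q|-|\hat\lambda|-3\varepsilon$. Since $f+|\lambda|=1$, it follows that
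\[
1-|\lambda_k|\le1-|q|+3\varepsilon+2\E|\hat f-f|
+\E\big||\hat q|-|q|\big|+\E\big||\hat\lambda|-|\lambda|\big|.
\]
An empirical frequency has mean absolute error at most $1/(2\sqrt K)$, and $|\hat f-B/K|\le1/K$. So the last three terms add up to at most $2/K+2/\sqrt K\le2\varepsilon$.

\medskip
\noindent\textbf{Step 3: the number of trials.} If $\mathcal R_k$ uses at most $t_k$ trials, then $t_k\le(2K+1)t_{k-1}+K$. By induction, $t_k\le4Kn_{k-1}^{2m+6}\le n^{2m+6}$.
\end{proof}

The \emph{universal sampler} $\mathcal S_m$ is this procedure applied to the trials \eqref{eq:emp}. Each stage is a finite computation with rational numbers. If it stops at stage $k$, we may take $T=n_k^{4m+13}$. By Lemmas \ref{lem:trial} and \ref{lem:merge},
\begin{equation}\label{eq:cost}
\P(T>n_k^{4m+13})\le1-|v_{n_k}|+6/n_k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:univ}(i)]
The output law is $\lambda_\infty=\lim_k\lambda_k$, and $\lambda_\infty\le\ell$. By \eqref{eq:cost}, Lemma \ref{lem:value} and Fatou's lemma, $|\lambda_\infty|\ge\sum_{u\in A^m}\ell(u)$. This sum is finite, so $\lambda_\infty=\ell$ on $A^m$. For a rule of finite order, every law compatible with its Markov kernel is admissible. Hence $\mathcal S_m$ is valid.
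\end{proof}

\subsection{No valid sampler does better}

\begin{proof}[Proof of Theorem \ref{thm:univ}(ii)]
There is nothing to prove if $u\notin W_n$. Otherwise let $\rho$ be $n$-admissible with $\rho(u)=\ell_n(u)$. We build a rule of finite order that looks like $F$ at size $n$.

Given $F$, choose for each $s\in S_n$ a successor $\sigma(s)\in\Gamma(s)$. Use the conditional law of $s'$ given $(s,\Gamma)$ in the coupling that defines $\rho$, and make any choice where this law is undefined. The matrix $M(s,s')=\P(\sigma(s)=s')$ preserves $\rho$. So $M$ has a closed communicating class $C$ whose stationary law $\rho'$ satisfies $\rho'(u)\le\rho(u)$.

Join each $s\in S_n$ to the states $\langle sa\rangle$, $a\in A_n$. This directed graph is strongly connected. For $s\notin C$, let $\tilde\sigma(s)$ be a fixed successor that is strictly closer to $C$. For $s\in C$, let $\tilde\sigma(s)=\sigma(s)$. Fix $\delta\in\,]0,1[$ and define $F'$ as follows.
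\begin{itemize}
\item With probability $1-\delta$, put $F'(w)=\pi_n(F(w^\circ))$ for $|w|\le n$, and let $F'(w)$ be the last letter of $\sigma(\langle w\rangle)$ for $|w|>n$.
\item With probability $\delta$, put $F'(w)=A_n$ for $|w|\le n$, and let $F'(w)$ be the last letter of $\tilde\sigma(\langle w\rangle)$ for $|w|>n$.
\end{itemize}
Because $\sigma(s)\in\Gamma(s)$, this is a rule, and it has finite order. Its kernel only produces letters of $A_n$. The corresponding chain on $S_n$ agrees with $M$ on $C$ and reaches $C$ from every state. So this kernel has a unique compatible law, which gives $u$ the mass $\rho'(u)$.

With probability $(1-\delta)^n$, independently of $F_1,\dots,F_n$, the first $n$ copies of $F'$ fall in the first case. They then give the same answers as $F_1,\dots,F_n$ to all questions of size $n$. Validity for $F'$ yields
\[
(1-\delta)^n\,\P(T\le n,\,Z=u)\le\rho'(u)\le\ell_n(u).
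\]
Let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:equiv}}\label{sec:cftp}

Since $F$ is faithful, admissible and compatible laws coincide. Existence follows from Lemma \ref{lem:value}, and the equivalence of (a), (b) and (c) from Theorem \ref{thm:univ}. We saw in Section \ref{sec:not} that (d) implies (a). It remains to derive (d) from (a).

Let $\mu$ be the compatible law. Call a random map $\Psi$ a \emph{block} if it has two properties. First, for some $n$ and every $x$, the law of $\Psi(x)$ is $\frac1n\sum_{j=1}^nP^j(x,\cdot)$. Second, $\Psi$ is a.s.\ continuous at $X$ when $X$ has law $\mu$ and is independent of $\Psi$. Blocks preserve $\mu$. Hence a finite composition of independent blocks is also a.s.\ continuous at $X$.

\begin{lemma}\label{lem:block}
For every $d$ and every $\delta>0$, there is a block $\Psi$ such that, with probability at least $1-\delta$, the last $d$ letters of $\Psi(x)$ do not depend on $x$.
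\end{lemma}

\begin{proof}
Use Section \ref{sec:proof} with $m=d$. Since $\ell=\mu$, Lemmas \ref{lem:value} and \ref{lem:trial} give an $n$ with $|q_n|\ge1-\delta$. Let $U_{k,i}$ be the seeds of the array in \eqref{eq:emp}, and let $I=[n]\times[N]^n$. For $\iota=(j,i_1,\dots,i_n)\in I$, let $x^\iota$ be obtained from $x$ by appending $j$ letters with the update function $G$, using the seeds $U_{n,i_1},U_{n-1,i_2},\dots$ in this order.

Fix $u\in W_n$. Run $k$ steps from $x$ with seeds taken from rows $k,\dots,1$. Let $L_k(x)$ be the number of steps after which the past ends with $u$, averaged over the $N^k$ choices of seeds. Then
\[
L_k(x)=\frac1N\sum_i(c+L_{k-1})\big(xG(x,U_{k,i})\big),
\qquad \langle xG(x,U_{k,i})\rangle\in\Gamma_{k,i}(\langle x\rangle).
\]
By induction $L_k(x)\ge\hat V_k(\langle x\rangle)$. So, \emph{for every $x$}, at least $|I|\hat v_n(u)$ of the pasts $x^\iota$ end with $u$. This number equals $N^n\min\hat V_n$, which is an integer.

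For each $x$, list the elements of $I$ as follows. Take the strings $u\in W_n$ in a fixed order. For each of them, list the $|I|\hat v_n(u)$ lexicographically first indices $\iota$ such that $x^\iota$ ends with $u$. Then list the remaining indices lexicographically. Draw one uniform position $R\in[|I|]$, the same for all $x$, and put $\Psi(x)=x^\iota$, where $\iota$ is the index in position $R$.

If $R\le|I|\,|\hat v_n|$, the last $d$ letters of $\Psi(x)$ do not depend on $x$. This event has probability $|q_n|$. For fixed $x$, the chosen index is uniform on $I$ whatever the seeds are. It is thus independent of them, and $\Psi(x)$ has the required law.

Finally, let $X$ have law $\mu$. Each of the finitely many pasts met in building the $X^\iota$ has law $\mu$ and is independent of the next seed. Since $F$ is faithful, each appended letter is a.s.\ decided by a finite suffix. All pasts close enough to $X$ therefore receive the same letters and the same list. So $\Psi$ is continuous at $X$.
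\end{proof}

We now choose blocks of \emph{types} $k=1,2,\dots$ by induction. Type $1$ is the map $x\mapsto xG(x,U)$, and we put $d_1=1$. For a map $\Xi$ and a past $x$, let $D_k(\Xi,x)$ be the least $d$ such that the last $k$ letters of $\Xi(y)$ are the same for all $y$ sharing their last $d$ letters with $x$. It is finite if $\Xi$ is continuous at $x$.

Let $k\ge2$. There are finitely many sequences of fewer than $k^2$ types in $[k-1]$. So we can choose $d_k\ge d_{k-1}$ such that, for the composition $\Xi$ of independent blocks along any such sequence,
\begin{equation}\label{eq:depth}
\P(D_k(\Xi,X)>d_k)\le e^{-k}.
\end{equation}
Here $X$ has law $\mu$ and is independent of $\Xi$, and the empty composition is the identity. Type $k$ is the block of Lemma \ref{lem:block} with $d=d_k$ and $\delta=e^{-k}$.

Let $\Phi_1,\Phi_2,\dots$ be i.i.d., each of type $k$ with probability $1/(k(k+1))$. This is a CFTP with random steps. Fix $k\ge2$, and let $\tau$ be the first index whose type is at least $k$. Then $\P(\tau>k^2)=(1-1/k)^{k^2}\le e^{-k}$.

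Condition on the types, with $\tau\le k^2$. Put $\Xi=\Phi_1\circ\dots\circ\Phi_{\tau-1}$ and $X'=\Phi_\tau(X)$, where $X$ has law $\mu$ and is independent of the maps. Then $X'$ has law $\mu$ and is independent of $\Xi$. By \eqref{eq:depth} and the choice of the blocks, outside an event of probability at most $2e^{-k}$ we have $D_k(\Xi,X')\le d_k$, and every $\Phi_\tau(x)$ shares its last $d_k$ letters with $X'$. The last $k$ letters of $\Xi\circ\Phi_\tau(x)$ then do not depend on $x$. Consequently
\[
\P\big(\text{the last $k$ letters of }\Phi_1\circ\dots\circ\Phi_{k^2}(x)\text{ depend on }x\big)\le3e^{-k},
\]
and the CFTP is feasible. \hfill$\square$

\section{Beyond chains of infinite order}\label{sec:ext}

The constructions hardly use the fact that a step appends a letter. Let $G$ be a random continuous map of $\{0,1\}^\N$, and let $Q(x,\cdot)$ be the law of $G(x)$. For $s\in\{0,1\}^n$, let $\Gamma^n(s)$ be the set of values taken by the first $n$ bits of $G(x)$ when $x$ begins with $s$. A question now asks for such a set, for one of a sequence of independent copies of $G$. In the definition of CFTP, first bits replace last letters.

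\begin{theo}
For each $m$ there is one algorithm which, for every $G$, returns each $u\in\{0,1\}^m$ with probability $\min\{\nu(x\text{ begins with }u):\nu Q=\nu\}$. Moreover, $Q$ has a feasible CFTP with random steps if and only if it has a unique invariant law.
\end{theo}

\begin{proof}
Take $S_n=\{0,1\}^n$, $W_n=\{0,1\}^m$ and $\Gamma=\Gamma^n$. Let $\langle x\rangle$ be the first $n$ bits of $x$, and let $c$ indicate that a state begins with $u$. Invariant laws project to $n$-admissible ones, so $v_n(u)$ is at most the stated minimum.

Only the limit in Lemma \ref{lem:value} needs a new argument. Extend the states $s_j$ by zeros, and record each copy of $G$ as the point $(\Gamma^r)_{r\ge1}$ of a product of finite sets. A limit in law of $(s_{J-1},G_J,s_J)$ is a triple $(X,G,X')$ in which $G$ is independent of $X$, and $X'$ has the law of $X$. For every $r$, the first $r$ bits of $X'$ are those of $G(y_r)$ for some $y_r$ sharing its first $r$ bits with $X$. By continuity $X'=G(X)$, so the law of $X$ is invariant.

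Lemmas \ref{lem:trial} and \ref{lem:merge} apply unchanged. So does Section \ref{sec:cftp}, with $x^\iota$ obtained by composing copies of $G$. The blocks are now continuous everywhere.
\end{proof}

A probabilistic cellular automaton with a finite alphabet, finite neighbourhoods and a countably infinite set of sites is a random continuous map of a Cantor set. It can therefore be perfectly sampled whenever its invariant law is unique. Earlier algorithms assume, for instance, an ergodic envelope automaton (Bu\v si\'c, Mairesse and Marcovici, 2013), or exponential ergodicity and positive rates in dimension one (B\'erard, 2021).

\section{Concluding remarks}\label{sec:concl}

\begin{itemize}
\item \textbf{Regeneration and coding.} The usual CFTP also yields a finitary coding by an i.i.d.\ sequence, and often a regeneration scheme. Theorem \ref{thm:equiv} does not give these. By the example of Berger et al.\ (2023), uniqueness alone cannot give such a coding. Our step lengths may have infinite mean, and the number of letters appended by a given realization of a map may depend on the past.

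\item \textbf{Computation.} The cost counts seeds and depth, whereas \eqref{eq:emp} runs over exponentially many states. This cannot be avoided by a valid sampler. Consider the binary rule that reads $d$ letters and then tosses a fair coin. Changing it on the cyclic shifts of one string of length $d$ makes a periodic orbit absorbing. There are exponentially many such changes that give a chosen letter frequency at most $1/4$, and each question tests at most $d$ of them. So a valid sampler needs exponentially many questions to stop with probability $3/4$. Proposition \ref{prop:poly}(ii) shows that known bounds on the kernel can remove this obstacle.

\item \textbf{Phase transitions.} If a continuous kernel on a finite alphabet has several stationary chains, the universal sampler run on its Kalikow rule returns exactly the mass that they have in common. Its probability of running forever, $1-\sum_{u\in A^m}\min_\mu\mu(u)$, measures how much the phases differ on a window of length $m$.
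\end{itemize}

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Asmussen, S., Glynn, P.\,W., Thorisson, H. (1992). Stationarity detection in the initial transient problem. \emph{ACM Trans. Model. Comput. Simul.} 2.
\item B\'erard, J. (2021). Coupling from the past for exponentially ergodic one-dimensional probabilistic cellular automata. arXiv:2106.07219.
\item Berger, N., Conache, D., Johansson, A., \"Oberg, A. (2023). Doeblin measures: uniqueness and mixing properties. arXiv:2303.13891.
\item Breiman, L. (1960). The strong law of large numbers for a class of Markov chains. \emph{Ann. Math. Statist.} 31.
\item Broadie, M., Glasserman, P. (1997). Pricing American-style securities using simulation. \emph{J. Econom. Dynam. Control} 21.
\item Bu\v si\'c, A., Mairesse, J., Marcovici, I. (2013). Probabilistic cellular automata, invariant measures, and perfect sampling. \emph{Adv. Appl. Probab.} 45.
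\item Comets, F., Fern\'andez, R., Ferrari, P.\,A. (2002). Processes with long memory: regenerative construction and perfect simulation. \emph{Ann. Appl. Probab.} 12.
\item De Santis, E., Laxa, K., L\"ocherbach, E. (2025). A new look at perfect simulation for chains with infinite memory. arXiv:2510.24996.
\item De Santis, E., Piccioni, M. (2012). Backward coalescence times for perfect simulation of chains with infinite memory. \emph{J. Appl. Probab.} 49.
\item De Santis, E., Piccioni, M. (2013). Perfect simulation of autoregressive models with infinite memory. \emph{J. Stat. Phys.} 150.
\item Devroye, L. (1986). \emph{Non-Uniform Random Variate Generation}. Springer.
\item Fern\'andez, R., Maillard, G. (2005). Chains with complete connections: general theory, uniqueness, loss of memory and mixing properties. \emph{J. Stat. Phys.} 118.
\item Foss, S.\,G., Tweedie, R.\,L. (1998). Perfect simulation and backward coupling. \emph{Stochastic Models} 14.
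\item Galatolo, S., Hoyrup, M., Rojas, C. (2011). Dynamics and abstract computability: computing invariant measures. \emph{Discrete Contin. Dyn. Syst.} 29.
\item Gallo, S. (2011). Chains with unbounded variable length memory: perfect simulation and a visible regeneration scheme. \emph{Adv. Appl. Probab.} 43.
\item Gallo, S., Garcia, N.\,L. (2013). Perfect simulation for locally continuous chains of infinite order. \emph{Stochastic Process. Appl.} 123. arXiv:1103.2058.
\item Gallo, S., Takahashi, D.\,Y. (2014). Attractive regular stochastic chains: perfect simulation and phase transition. \emph{Ergodic Theory Dynam. Systems} 34.
\item Garivier, A. (2015). Perfect simulation of processes with long memory: a ``coupling into and from the past'' algorithm. \emph{Random Structures Algorithms} 46.
\item Johansson, A., \"Oberg, A. (2003). Square summability of variations of $g$-functions and uniqueness of $g$-measures. \emph{Math. Res. Lett.} 10.
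\item Kaimanovich, V.\,A., Vershik, A.\,M. (1983). Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11.
\item Kalikow, S. (1990). Random Markov processes and uniform martingales. \emph{Israel J. Math.} 71.
\item Keane, M.\,S., O'Brien, G.\,L. (1994). A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.} 4.
\item Lov\'asz, L., Winkler, P. (1995). Exact mixing in an unknown Markov chain. \emph{Electron. J. Combin.} 2.
\item Nacu, \c S., Peres, Y. (2005). Fast simulation of new coins from old. \emph{Ann. Appl. Probab.} 15.
\item Propp, J.\,G., Wilson, D.\,B. (1996). Exact sampling with coupled Markov chains and applications to statistical mechanics. \emph{Random Structures Algorithms} 9.
\item Propp, J.\,G., Wilson, D.\,B. (1998). How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph. \emph{J. Algorithms} 27.
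\item Rosenblatt, J. (1981). Ergodic and mixing random walks on locally compact groups. \emph{Math. Ann.} 257.
\end{list}}

\end{document}
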